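# SIGNED PERMUTATIONS BY LENGTH AND CYCLE TYPE; THE SCALING LIMIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each element $w$ of the symmetric or hyperoctahedral group of order $n$ the weight $q^{\ell(w)}$, where $\ell$ is the length function, and let $q\to1$. We determine the scaling limit of the cycles, both in the critical window where $n(1-q)^2$ converges and in the localized range where it diverges. The limit is Kingman's coalescent with killing, run at the rate $6(1-q)^2/\pi^2$. As specializations we obtain the limit laws of the length and span of a cycle, and of the number of letters in negative cycles, in terms of Bessel functions and theta series.

## 1. Introduction

Foata and Han [FoHa06] gave two $q$-analogs of the distribution of fixed points over the hyperoctahedral group $B_n$. The one built on the flag-major index counts true fixed points. In the one built on the length function they have to be traded for *pixed* points. This asymmetry goes deeper. With major indices the whole cycle type is governed by product formulas ([GeRe93], [Re93], [Po98]; see also [Ro26]). With the length function the fixed points can still be reached by continued fractions [ClStZe97], but no formula is known for the cycle type, even on the symmetric group $\mathfrak S_n$. In this paper the joint distribution of length and cycle type is determined asymptotically.

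We first fix the notations. A signed permutation is a word $w=x_1x_2\cdots x_n$ such that $\sigma(i):=|x_i|$ defines a permutation $\sigma$ of $1,2,\dots,n$. Its length is [Br94]
$$\ell(w)=\operatorname{inv}w+\sum_{x_i<0}|x_i|.\tag{1.1}$$
The *cycles* of $w$ are those of $\sigma$. A cycle is *negative* if it contains an odd number of sites $i$ with $x_i<0$, and *positive* otherwise. Let $W_n$ be either $B_n$ or its subgroup $\mathfrak S_n$, and choose $w\in W_n$ with probability proportional to $q^{\ell(w)}$. Throughout, $q=q_n<1$ tends to $1$ as $n\to\infty$, and
$$b:=\frac1{1-q},\qquad \gamma:=\frac{6(1-q)^2}{\pi^2}.\tag{1.2}$$

On $\mathfrak S_n$ this is the Mallows measure. Its short cycles were studied by Mukherjee [Mu16] for $1-q$ of order $1/n$, and by He, Müller and Verstraaten [HeMuVe23] for fixed $q$. The closest work is that of Gladkich and Peled [GlPe18]. They proved that the cycle through a given site has mean length of order $\min(b^2,n)$, and that the Poisson–Dirichlet law of the uniform measure persists when $\gamma n\to0$. This left open the limit laws in the critical window $\gamma n\to T\in(0,\infty)$ and in the localized range $\gamma n\to\infty$. As far as we know they have not been found since. We obtain them for both groups.

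The limit is the following random signed partition of $\{1,\dots,k\}$. Let $z_1,\dots,z_k$ be real numbers. A pointer runs down the real line at unit speed, and when it passes $z_j$ a *live* block $\{j\}$ is created. Meanwhile each ordered pair $(\alpha,\beta)$ of live blocks is *linked* at rate $1$:

- if $\alpha\ne\beta$, the two blocks merge into one live block;
- if $\alpha=\beta$, the block *dies*: it receives the sign $+$ and takes no further part.

All blocks eventually die. Let $\Pi^\infty(z_1,\dots,z_k)$ be the result.

When all the $z_j$ are positive, the pointer can instead be stopped at $0$, the *wall*. If $p$ blocks are alive there, draw a uniform element of $W_p$, unite the blocks along its cycles, and give each union the sign of its cycle. Call this result $\Pi(z_1,\dots,z_k)$.

The process is Kingman's coalescent [Ki82] with mutations. It is the genealogy of the infinitely-many-neutral-alleles diffusion [EtKu81] with parameter $\theta=1$, so that sites play the role of times and cycles that of alleles. This interpretation is not used in the proofs.

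**Theorem 1.1.** *Let $i_1,\dots,i_k$ be distinct sites, depending on $n$. Put $j$ and $j'$ in the same block when $i_j$ and $i_{j'}$ lie in the same cycle of $w$, and give the block the sign of that cycle.*

*(a) If $\gamma i_j\to z_j\in(0,\infty)$ for every $j$, this signed partition converges in law to $\Pi(z_1,\dots,z_k)$.*

*(b) If $\gamma i_1\to\infty$ and $\gamma(i_j-i_1)\to z_j\in\mathbb R$ for every $j$, it converges in law to $\Pi^\infty(z_1,\dots,z_k)$.*

The cycle type in the critical window follows.

**Theorem 1.2.** *Assume $\gamma n\to T\in(0,\infty)$. Let $L^+$ and $L^-$ be the nonincreasing sequences of the lengths of the positive and of the negative cycles. Then $(L^+/n,L^-/n)$ converges in law, in $\ell^1\times\ell^1$, to a pair $(P^+,P^-)$ of total mass $1$. Its law is characterized as follows: $k$ balls thrown independently into signed boxes of sizes $P^\pm_1,P^\pm_2,\dots$ form a signed partition distributed as $\Pi(z_1,\dots,z_k)$, with $z_1,\dots,z_k$ independent and uniform on $(0,T)$.*

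In the localized range the laws are explicit. Let $I_0$ and $I_1$ be the modified Bessel functions.

**Theorem 1.3.** *Assume $\gamma n\to\infty$. Let $C$ be the cycle through a site $i$ such that $\gamma i\to\infty$ and $\gamma(n-i)\to\infty$. For $\lambda\ge0$ and $x,y>0$,*
$$\mathbf E\,e^{-\lambda\gamma\,\#C}\ \longrightarrow\ 1-\frac{I_1(2\sqrt\lambda)^2}{I_0(2\sqrt\lambda)^2},\tag{1.3}$$
$$\begin{aligned}&\mathbf P\bigl(\gamma(i-\min C)>x,\ \gamma(\max C-i)>y\bigr)\\&\qquad\longrightarrow\ e^{-x-y}+\sum_{j\ge1}\frac{(e^{-j^2x}-e^{-(j+1)^2x})(e^{-j^2y}-e^{-(j+1)^2y})}{2j+1}.\end{aligned}\tag{1.4}$$
*If $W_n=B_n$ and $D$ is the union of the negative cycles, then*
$$\mathbf E\,e^{-\lambda\gamma\,\#D}\ \longrightarrow\ \frac{I_0(\sqrt\lambda)^2}{I_0(2\sqrt\lambda)}.\tag{1.5}$$

Section 2 describes the decomposition of a permutation into arcs. It underlies the bijections of [FoZe90] and [Bi93], and was applied to the Mallows measure in [GlPe18]. The logistic law appearing there is also known ([St09], [GnOl12]); we prove what is needed. The main new step is in Section 3, where the rate at which long arcs are linked is computed from the ladder heights of a random walk. The three theorems are proved in Sections 4, 5 and 6, and Section 7 lists some specializations.

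## 2. Arcs

For $0\le t\le n$ let $\Gamma_t$ be the directed graph on $\{t+1,\dots,n\}$ whose edges are the pairs $i\to\sigma(i)$ with both ends greater than $t$. We call $t$ the *level*, and reveal $\Gamma_n,\Gamma_{n-1},\dots$ in this order.

The components of $\Gamma_t$ are cycles and paths. The paths, possibly reduced to one vertex, are the *arcs*; let $\kappa_t$ be their number. An arc runs from its *tail* to its *head*. Say that $t$ *links* the arc $\alpha$ to the arc $\beta$ if
$$\sigma(\operatorname{head}\alpha)=t\quad\text{and}\quad\sigma(t)=\operatorname{tail}\beta .$$
In passing from $\Gamma_t$ to $\Gamma_{t-1}$, this is the only way two arcs can be united, or an arc closed into a cycle.

The transposition $(i\ j)$ has length $2|i-j|-1$, and the change of sign at $i$ has length $2i-1$. Multiplying $w$ on either side by an element of length at most $d$ changes its probability by a factor between $q^d$ and $q^{-d}$. This remark will be used repeatedly.

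**Proposition 2.1.** *Let $1\le d\le t$. Given $\Gamma_t$, the probability that $t$ links a specified arc to a specified arc is at most $q^{-4d}/d^2$.*

*Proof.* Let $h$ and $g$ be the head and the tail in question. For $v,p\in(t-d,t]$ the map $w\mapsto(t\ v)\,w\,(t\ p)$ preserves $\Gamma_t$. It sends our event onto the event $\{\sigma(h)=v,\ \sigma(p)=g\}$. These $d^2$ events are disjoint. ∎

Write $[m]:=(1-q^m)/(1-q)$. For a head $h$ of $\Gamma_t$ let $y_t(h):=q^a$, where $a$ is the number of heads greater than $h$. Define $y'_t(g)$ in the same way for a tail $g$.

**Proposition 2.2.** *Let $W_n=\mathfrak S_n$ and $\kappa=\kappa_t$. Given $\Gamma_t$,*
$$\mathbf P(\sigma(h)=t)=\frac{y_t(h)}{[t]},\qquad \mathbf P(\sigma(t)=g)=\frac{y'_t(g)}{[t]},\qquad \mathbf P(\sigma(t)\le t)=\frac{q^\kappa[t-\kappa]}{[t]},$$
*and the first event is independent of each of the other two. Moreover, $\mathbf P(\sigma(t)=t)=q^{2\kappa}[t-\kappa]/[t]^2$.*

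*Proof.* Number the heads $1,\dots,\kappa$ from the largest down, and the tails likewise. Given $\Gamma_t$, the permutation is described by three freely chosen objects.

The first is a word indexed by the values $t,t-1,\dots,1$. Its letter at $v$ is the number of the head $\sigma^{-1}(v)$, or $\kappa+1$ if $\sigma^{-1}(v)\le t$. The second is the analogous word indexed by the positions $t,\dots,1$, recording which tails they are sent to. The third is the pattern, in $\mathfrak S_{t-\kappa}$, of the edges with both ends at most $t$.

Consider the inversions of $\sigma$ as pairs of edges. Those involving an edge of $\Gamma_t$ are determined by $\Gamma_t$. Each edge leaving a head is inverted with each edge entering a tail. The remaining inversions are exactly those of the three objects. Hence the three objects are independent, each weighted by $q^{\operatorname{inv}}$.

The two words are rearrangements of $1,2,\dots,\kappa,(\kappa+1)^{t-\kappa}$, of total weight $[t]!/[t-\kappa]!$. So each begins with a given letter $a\le\kappa$ with probability $q^{a-1}/[t]$, and with $\kappa+1$ with probability $q^\kappa[t-\kappa]/[t]$. Finally, the pattern fixes its largest letter with probability $1/[t-\kappa]$. ∎

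Put $t_*:=\lfloor b^{3/2}\rfloor$. The levels $t_*\le t\le n-t_*$ form the *bulk*. Let
$$N(s,v):=\#\{i>s:\sigma(i)\le v\},\qquad \varphi(x):=\frac1{1+e^{-x}}.$$

**Proposition 2.3.** *Let $W_n=\mathfrak S_n$ and fix $K$. Uniformly for $t$ in the bulk,*
$$\max_{|s-t|,\,|v-t|\le Kb}\Bigl|\frac{N(s,v)}b-\log\bigl(1+e^{-(s-v)/b}\bigr)\Bigr|\longrightarrow0\quad\text{in probability}.$$

*Proof.* Cut the positions at $s$ and the values at $v$. Summing $q^{\operatorname{inv}}$ over the resulting double cosets shows that $\mathbf P(N(s,v)=j)$ is proportional to
$$\frac{q^{j(s-v+j)}}{[j]!\,[v-j]!\,[n-s-j]!\,[s-v+j]!}.$$
The ratio of the terms of indices $j+1$ and $j$ is
$$q^{2j+1+s-v}\,\frac{(1-q^{v-j})(1-q^{n-s-j})}{(1-q^{j+1})(1-q^{s-v+j+1})},$$
which decreases with $j$. For $j\sim xb$ and $(s-v)/b\to z$ it tends to $e^{-2x-z}/\bigl((1-e^{-x})(1-e^{-x-z})\bigr)$. This function strictly decreases in $x$ and equals $1$ at $x=\log(1+e^{-z})$. The distribution therefore decays geometrically away from that point, which proves the convergence for each $(s,v)$. Uniformity follows because $N$ is monotone in each variable. ∎

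In particular $\kappa_t/b\to\log2$. Also, uniformly over the heads $h\le t+Kb$,
$$y_t(h)=q^{N(h,t)}=\varphi\bigl((h-t)/b\bigr)+o(1)\quad\text{in probability}.\tag{2.1}$$
The same holds for the tails, since $\sigma^{-1}$ has the same law as $\sigma$.

**Proposition 2.4.** *The random elements of $B_n$ and $\mathfrak S_n$ can be coupled so that, with probability tending to $1$, their letters agree at all positions greater than $t_*/2$.*

*Proof.* Draw $x_n,x_{n-1},\dots$ in turn. By (1.1), $x_i$ is the $a$-th largest available value with probability proportional to $q^{a-1}$. Here $a\le i$ in $\mathfrak S_n$ and $a\le2i$ in $B_n$. The two choices of $a$ can be made equal except with probability at most $q^i$, and $\sum_{i>t_*/2}q^i\to0$. ∎

On that event the graphs $\Gamma_t$ with $t\ge t_*/2$ coincide in the two groups, and all negative letters sit at positions at most $t_*/2$.

## 3. The constant $6/\pi^2$

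In this section $W_n=\mathfrak S_n$, the level $t$ is in the bulk, and $t_0:=t+\lfloor Kb\rfloor$ with $K$ fixed. By Proposition 2.2 the probability of a link is $y_ty'_t/[t]^2$. We show that for long arcs the product $y_ty'_t$ has mean $6/\pi^2$, whatever their past.

An *exploration* reveals $\Gamma_{t_0}$ and then makes at most $m$ queries, with $m$ fixed. Each query asks for $\sigma(i)$ or $\sigma^{-1}(i)$, at a site $i$ chosen from what is already known.

**Proposition 3.1.** *Let $\mathcal F$ be the $\sigma$-field generated by an exploration. Let $i\in(t,t_0]$ be an $\mathcal F$-measurable site whose image has not been revealed. For each real $x$,*
$$\mathbf P\bigl(\sigma(i)\le i+xb\mid\mathcal F\bigr)\longrightarrow\varphi(x)\quad\text{in probability},$$
*uniformly in $t$, in $i$ and in the exploration. The same holds for $\sigma^{-1}$.*

*Proof.* Let $d=\lfloor\delta b\rfloor$ and $v=\lfloor i+xb\rfloor$. For all but at most $m$ sites $i'\in(i-d,i]$, right multiplication by $(i\ i')$ preserves the current atom of $\mathcal F$. It changes probabilities by a factor $e^{O(\delta)}$. Averaging over $i'$ gives
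$$\mathbf P(\sigma(i)\le v\mid\mathcal F)=e^{O(\delta)}\,\mathbf E\Bigl[\frac{N(i-d,v)-N(i,v)}d\Bigm|\mathcal F\Bigr]+O(m/d).$$
The quotient lies in $[0,1]$. By Proposition 2.3 it converges in probability, hence in $L^1$, to $\delta^{-1}\int_x^{x+\delta}\varphi$. Now let $\delta\to0$. ∎

Thus a bounded number of steps of an orbit, divided by $b$, look like steps of the random walk with distribution function $\varphi$. Its step density $f=\varphi(1-\varphi)$ is even and has variance $\pi^2/3$.

**Proposition 3.2.** *Start that walk at $z>0$, and let $V$ be its last position before it first enters $(-\infty,0]$. Then $\mathbf E\,\varphi(V)\to\sqrt6/\pi$ as $z\to\infty$. The probability that the walk exceeds $K$ before entering $(-\infty,0]$ is at most $(z+2)/K$.*

*Proof.* Let $g_z$ be the Green measure of the walk killed on entering $(-\infty,0]$, and let $-O$ be its point of entry. The pair $(V,O)$ has the law $g_z(dv)\,f(v+o)\,do$. So $V$ has the law $(1-\varphi(v))\,g_z(dv)$, and
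$$\mathbf E\,\varphi(V)=\int f\,dg_z=p_z(0),$$
where $p_z$ is the density of $O$.

We use two classical facts on the ladder height $H$ of the walk. First, as $z\to\infty$ the overshoot $O$ converges in law to the density $\mathbf P(H>o)/\mathbf EH$ [Fe71, XI.4]. Second, for a symmetric continuous step law of variance $s^2$ one has $\mathbf EH=s/\sqrt2$ (Spitzer's formula, [Fe71, XVIII.5]). Here this gives $\mathbf EH=\pi/\sqrt6$.

Since $|f'|\le f$, we have $e^{-o}p_z(0)\le p_z(o)\le e^op_z(0)$. Convergence in law therefore forces $p_z(0)\to1/\mathbf EH$.

The last assertion follows from optional stopping, because $\mathbf E[O\mid V=v]=(1+e^v)\log(1+e^{-v})\le2$. ∎

Let $\alpha$ and $\beta$ be arcs of $\Gamma_{t_0}$, equal or not, chosen as functions of $\Gamma_{t_0}$. For $s\le t_0$ let $\alpha_s$ and $\beta_s$ be the components of $\Gamma_s$ containing them. Put
$$Y:=y_t(\operatorname{head}\alpha_t)\;y'_t(\operatorname{tail}\beta_t),$$
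with $Y:=0$ if one of the two components is a cycle, or if $\Gamma_{t_0}$ has no arc.

**Proposition 3.3.** *For each $\eta>0$ there is a $K$ such that, for all large $n$, all $t$ in the bulk and all choices of $\alpha$ and $\beta$,*
$$\mathbf E\,\Bigl|\,\mathbf E[Y\mid\Gamma_{t_0}]-\frac6{\pi^2}\Bigr|\le\eta .$$

*Proof.* Follow the forward orbit of $\operatorname{head}\alpha$ until it reaches a site at most $t$, using the edges of $\Gamma_{t_0}$ when possible and a query otherwise. Then follow the backward orbit of $\operatorname{tail}\beta$ in the same way.

By Proposition 2.1 with $d=\lfloor b\rfloor$, the probability that some $s\in(t,t_0]$ links one of $\alpha_s,\beta_s$ to one of $\alpha_s,\beta_s$ is $O(K/b)$. Outside that event both searches terminate and never meet an edge already queried. The last sites greater than $t$ that they visit are $\operatorname{head}\alpha_t$ and $\operatorname{tail}\beta_t$.

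*The number of queries is tight.* A query at a vertex greater than $t_0$ returns a site at most $t_0$. So at least every second query is made in $(t,t_0]$. By Proposition 3.1, each such query ends the current search with conditional probability at least $\varphi(-K)-o(1)$. Up to an arbitrarily small probability, the two searches therefore form an exploration.

*The forward search passes through a site far from both $t$ and $t_0$.* Let $s=t+\lfloor\sqrt K\,b\rfloor$ and $h=\operatorname{head}\alpha_s$. The first site at most $s$ on the orbit is $X=\sigma(h)$. As the level decreases, the number of heads greater than $h$ cannot increase. By Proposition 2.2, as long as $h$ remains a head it is sent to the current level with probability at least $q^{\kappa_s}/b$. Since $q^{\kappa_s}\to1/2$,
$$\mathbf P\bigl((X-t)/b<\sqrt K/2\bigr)\le e^{-\sqrt K/4}+o(1).$$

*From $X$ on, the orbit is a random walk.* Condition on everything revealed up to $X$. By repeated use of Proposition 3.1, the next increments divided by $b$ are asymptotically independent with law $\varphi$, as long as the orbit stays in $(t,t_0]$. Apply Proposition 3.2 with $z=(X-t)/b\in[\sqrt K/2,\sqrt K]$. The orbit leaves $(t,t_0]$ downwards with probability $1-O(K^{-1/2})$. Hence the conditional expectation of
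$$\varphi\bigl((\operatorname{head}\alpha_t-t)/b\bigr)$$
is within $\varepsilon_K+o(1)$ of $\sqrt6/\pi$ in $L^1$, where $\varepsilon_K\to0$ as $K\to\infty$.

The same argument applies to the backward search. Its conditioning includes the whole forward search, and hence $\operatorname{head}\alpha_t$. The conditional expectation given $\Gamma_{t_0}$ of the product of the two values of $\varphi$ is therefore within $2\varepsilon_K+o(1)$ of $6/\pi^2$ in $L^1$. By (2.1), that product differs from $Y$ by $O(\varepsilon_K)+o(1)$ in $L^1$. ∎

## 4. Proof of Theorem 1.1

Let $S_t$ be the partition of $\{j:i_j>t\}$ induced by the components of $\Gamma_t$. Mark a block *live* if its component is an arc, and *dead* if it is a cycle. We first follow $S_t$ for $t\ge t_*$. By Proposition 2.4 we may work in $\mathfrak S_n$, and the dead blocks are positive. At these levels $[t]\sim b$.

Suppose $t=i_j$. By Proposition 2.2, the probability is $O(1/b)$ that $t$ is a fixed point, or closes an arc, or is attached to the arc of a live block. So with probability $1-O(1/b)$ the only change is the creation of the live block $\{j\}$.

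At any other level the state changes only through a link between two live blocks $\alpha,\beta$. Let $S^{\alpha\beta}$ be the state so obtained from $S$. The generator of the limit process is
$$\mathcal AF(S)=\sum_{\alpha,\beta\ \text{live}}\bigl(F(S^{\alpha\beta})-F(S)\bigr).$$
If $(t',t]$ contains none of the $i_j$, Proposition 2.2 gives
$$\mathbf EF(S_{t'})-\mathbf EF(S_t)=\sum_{t'<s\le t}\frac1{[s]^2}\,\mathbf E\sum_{\alpha,\beta}y_s(\operatorname{head}\alpha)\,y'_s(\operatorname{tail}\beta)\bigl(F(S_s^{\alpha\beta})-F(S_s)\bigr).$$

Assume $t-t'\le R/\gamma$ with $R$ fixed. Choose $\eta$, and then $K$ as in Proposition 3.3. The levels outside the bulk or within $Kb$ of some $i_j$ are $o(b^2)$ in number, so they contribute $o(1)$. For every other level, $S_s=S_{s+\lfloor Kb\rfloor}$ with probability $1-O(K/b)$. Make that replacement, condition on $\Gamma_{s+\lfloor Kb\rfloor}$, and apply Proposition 3.3. The product $y_sy'_s$ becomes $6/\pi^2$, at a total cost $O(\eta)$. As $\eta$ is arbitrary,
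$$\mathbf EF(S_{t'})-\mathbf EF(S_t)=\gamma\sum_{t'<s\le t}\mathbf E\,\mathcal AF(S_s)+o(1),\tag{4.1}$$
uniformly in $t$ and $t'$.

These are the forward equations of the limit process, whose state space is finite. By Gronwall's lemma, the law of $S_t$ follows that process over any range of $O(1/\gamma)$ levels above $t_*$. This proves (b), since in the limit process all blocks die within a finite distance.

In case (a) we have $\gamma t_*\to0$. So $S_{t_*}$ converges to the state of the limit process at the wall, and it remains to see how the live blocks are joined.

Let $\alpha_1,\dots,\alpha_p$ be distinct arcs of $\Gamma_{t_*}$, chosen as functions of that graph; call them *marked*. Follow the orbit from $\operatorname{head}\alpha_a$ to the first tail of a marked arc, say $\alpha_{a'}$. Put $\rho(a):=\pm a'$, the sign being the product of the signs of the letters along these edges. Then $\rho\in W_p$. With probability tending to $1$ the edges inside the marked arcs are positive. The cycles of $w$ through those arcs, with their signs, are then given by the cycles of $\rho$. So the next statement completes the proof of (a).

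**Proposition 4.1.** *The conditional law of $\rho$ given $\Gamma_{t_*}$ tends in probability to the uniform law on $W_p$.*

*Proof.* Let $r$ be a transposition or a change of sign in $W_p$. Let $0<\delta<1/10$ and $d=\lfloor\delta b\rfloor$. We construct an involution on a subset of $W_n$ of probability at least $1-\delta-o(1)$. It will preserve $\Gamma_{t_*}$, change $\ell$ by at most $2d$, and replace $\rho$ by $\rho r$. It follows that the conditional laws of $\rho$ and $\rho r$ are at mean distance $O(\delta)+o(1)$. As these elements $r$ generate $W_p$, this suffices.

By Proposition 2.1, the probability that some level in $(d,t_*]$ links two components containing marked arcs, equal or not, is at most $p^2t_*q^{-4d}/d^2$. This tends to $0$.

*Change of sign at $a$.* When there is no such link, the orbit of $\operatorname{head}\alpha_a$ reaches a site at most $d$ before it meets a marked tail. Negate the letter at the first such site. This leaves $\sigma$ unchanged, so it is an involution, and it has the required properties.

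*Transposition of $a$ and $a'$.* Call a level $\tau\le t_*$ *suitable* if the components of $\alpha_a$ and $\alpha_{a'}$ in $\Gamma_\tau$ are distinct arcs, contain no other marked arc, and have their heads $h,h'$ in $(\tau,\tau+d]$. Consider those $w$ that have a suitable level in $[t_*/2,t_*]$ and no negative letter beyond position $t_*/2$. Take the largest suitable $\tau$ and exchange the letters at positions $h$ and $h'$. This preserves $\Gamma_\tau$, hence also $\tau,h,h'$. It is therefore an involution, and it exchanges $\rho(a)$ and $\rho(a')$.

To see that a suitable level exists, work in $\mathfrak S_n$. Consider $J$ consecutive stretches of $d$ levels below $t_*$, with $J$ fixed. By Proposition 2.3, with probability tending to $1$ each of them starts with at most $0.8\,b$ arcs. It then has at most $0.9\,b$ arcs throughout.

At a level $s$ of such a stretch, say that a head $h$ is *renewed* if $\sigma(h)=s$ and $\sigma(s)<s$. Then $s$ is the new head of the same component. By Proposition 2.2, a given head is renewed with conditional probability at least $1/(7b)$, and it ceases to be a head with conditional probability at most $2/b$.

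Hence, unless a link occurs, the following has conditional probability at least $c\delta^2$, with $c>0$ absolute. The head of the first component is renewed in the first half of the stretch. Then the head of the second is renewed within the stretch, before the first head changes again. This produces a suitable level. It remains to choose $J$ with $(1-c\delta^2)^J\le\delta$. ∎

## 5. Proof of Theorem 1.2

Let $\Delta$ be the set of pairs $(P^+,P^-)$ of nonincreasing nonnegative sequences of total mass at most $1$. It is compact in the product topology. The power sums $\sum_c(P_c^\pm)^a$ with $a\ge2$ are continuous on $\Delta$ and separate its points.

For $(L^+/n,L^-/n)$, each mixed moment of these power sums is the probability of an event concerning the signed partition of $k$ independent uniform sites. It converges by Theorem 1.1(a) and bounded convergence. So $(L^+/n,L^-/n)$ converges in law in $\Delta$, to a limit determined by those probabilities.

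We show that no mass is lost. The probability that the first of $k$ uniform sites is alone in its block is the mean of
$$1-\sum_{c,\pm}P_c^\pm\bigl(1-(1-P_c^\pm)^{k-1}\bigr).$$
This function is continuous on $\Delta$ and is at least the missing mass. It is therefore enough to show that the probability that $\{1\}$ is a block of $\Pi(z_1,\dots,z_k)$ tends to $0$ as $k\to\infty$.

Each link of the limit process joins a uniformly chosen ordered pair of live blocks, and the joining at the wall is uniform. Consequently:

(5.1) *If no further block is created, $j$ live blocks end up grouped as the cycles of a uniform element of $\mathfrak S_j$.*

Fix $m$ and $\eta$. For large $k$, with high probability $m$ other points lie within $\eta$ of $z_1$. By Theorem 1.1, the restriction of $\Pi$ to these $m+1$ points has the law of the process run with them alone. With probability $1-O(m^2\eta)$ all $m+1$ blocks are created before any link occurs. By (5.1), the point $1$ then ends up alone with probability $1/(m+1)$. Letting $\eta\to0$ and then $m\to\infty$ proves the claim.

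The limit thus has total mass $1$, and Scheffé's lemma upgrades the convergence to $\ell^1\times\ell^1$. The law of the signed partition formed by $k$ balls is continuous for that topology, which gives the stated characterization. ∎

## 6. Proof of Theorem 1.3

Encode the limit process, on the event that no block has died, by the polynomial $\sum_j\mathbf P(j\text{ live blocks, no death})\,u^j$. The creation of a block is the multiplication by $u$. A run of length $z$ acts by $P_z:=e^{z\mathcal L}$, where
$$\mathcal Lu^j=j(j-1)u^{j-1}-j^2u^j,\qquad\text{that is,}\qquad \mathcal Lf=u\bigl((1-u)f'\bigr)'.$$
On polynomials vanishing at $0$, the operator $\mathcal L$ is triangular with eigenvalues $-j^2$ $(j\ge1)$. It is symmetric for
$$\langle f,g\rangle:=\int_0^1fg\,\frac{du}u .$$

Let $G:=\int_0^\infty P_z\,dz=-\mathcal L^{-1}$, and define $\psi_0:=1$ and $\psi_{a+1}:=G(u\psi_a)$. The series $\psi:=\sum_a(-\lambda)^a\psi_a$ is the unique power series in $\lambda$ with polynomial coefficients such that $((1-u)\psi')'=\lambda\psi$ and $\psi(0)=1$. Hence
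$$\psi(u)=\frac{I_0\bigl(2\sqrt{\lambda(1-u)}\bigr)}{I_0(2\sqrt\lambda)}.\tag{6.1}$$

By (5.1), $j$ live blocks end up in a single block with probability $1/j=\langle1,u^j\rangle$. So for $z_0\ge z_1\ge\dots\ge z_k$ the probability that $\Pi^\infty(z_0,\dots,z_k)$ has only one block is
$$p(z_0,\dots,z_k)=\bigl\langle1,\ u\,P_{z_{k-1}-z_k}\,u\cdots u\,P_{z_0-z_1}\,u\bigr\rangle.\tag{6.2}$$
We extend $p$ symmetrically to unordered arguments.

**The length of a cycle.** Equation (4.1) for a single site gives $\mathbf P(\gamma(i-\min C)>x)\to e^{-x}$. So $C$ stays above $t_*$ with probability tending to $1$, and we may take $W_n=\mathfrak S_n$. The reversal $j\mapsto n+1-j$ then gives the same limit for $\max C-i$.

The variable $\gamma\,\#\bigl(C\cap[i-R/\gamma,\,i+R/\gamma]\bigr)$ is bounded. By Theorem 1.1(b), its $k$-th moment tends to the integral of $p(0,z_1,\dots,z_k)$ over $[-R,R]^k$. It equals $\gamma\,\#C$ with probability at least $1-2e^{-R}-o(1)$. Letting $R\to\infty$, we see that $\gamma\,\#C$ converges in law to a variable $\Lambda$ whose moments are the integrals over $\mathbb R^k$.

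Order the points, and let $a$ be the number of them above $0$. By (6.2) and the symmetry of $G$,
$$\frac{\mathbf E\Lambda^k}{k!}=\sum_{a=0}^k\langle\psi_{k-a},u\psi_a\rangle=\sum_{a=0}^k\int_0^1\psi_{k-a}\psi_a\,du .$$
Thus $\mathbf Ee^{-\lambda\Lambda}=\int_0^1\psi^2\,du$, first for small $\lambda$ and then for all $\lambda\ge0$ by analyticity. Formula (1.3) follows from (6.1) and the identity $\int_0^1I_0(r\sqrt s)^2ds=I_0(r)^2-I_1(r)^2$.

**The span of a cycle.** Take $m$ sites just below $i-x/\gamma$ and $m$ sites just above $i+y/\gamma$. By Theorem 1.1(b) and (5.1), $C$ meets the lower group with limiting probability $e^{-x}m/(m+1)$. That event is contained in $\{\gamma(i-\min C)>x\}$, whose limiting probability is $e^{-x}$. The upper group is treated by reversal. So, up to $2/(m+1)+o(1)$, the left side of (1.4) is the probability that $C$ meets both groups. By inclusion–exclusion and (6.2), this probability tends to
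$$\int_0^1(P_xf_m)(P_yf_m)\,du,\qquad f_m:=1-(1-u)^m .$$

Let $Q_j$ be the Legendre polynomials on $[0,1]$, with $Q_j(0)=1$ and $\int_0^1Q_j^2=1/(2j+1)$. The polynomial $\chi_j:=Q_{j-1}-Q_j$ vanishes at $0$. It is orthogonal, for $\langle\,,\rangle$, to all polynomials of smaller degree that vanish at $0$. Hence $\mathcal L\chi_j=-j^2\chi_j$.

Also $\langle Q_j,\chi_j\rangle=0$ and $1-Q_j=\chi_1+\dots+\chi_j$, so that $\langle1,\chi_j\rangle=\langle\chi_j,\chi_j\rangle$. The coefficient of $\chi_j$ in $f_m$ therefore tends to $1$ as $m\to\infty$. It is bounded by a polynomial in $j$, because $|\chi_j|\le2$, $|\chi_j(u)|=O(j^2u)$ and $\langle\chi_j,\chi_j\rangle\ge1/(2j+1)$. Consequently, uniformly in $u$,
$$P_xf_m\longrightarrow\sum_{j\ge1}e^{-j^2x}\chi_j=e^{-x}-\sum_{j\ge1}\bigl(e^{-j^2x}-e^{-(j+1)^2x}\bigr)Q_j .$$
The orthogonality of the $Q_j$ now gives (1.4).

**The negative cycles.** Let $t_R:=\lfloor R/\gamma\rfloor$. We first show that
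$$\mathbf P(D\text{ contains a site greater than }t_R)\le8/R+o(1).\tag{6.3}$$
For $t_*\le t\le t_R$ let $j_t$ be the number of arcs of $\Gamma_t$ containing a vertex greater than $t_R$. By Proposition 2.4 it is enough to bound $\mathbf P(j_{t_*}\ge1)$ in $\mathfrak S_n$.

The number $j_t$ cannot increase as $t$ decreases. If $\kappa_t\le b$, it drops by one at level $t$ with conditional probability at least $j_t^2q^{2b}/b^2\ge j_t^2/(8b^2)$. So the expected number of levels with $\kappa_t\le b$ and $j_t\ge1$ is at most $8b^2\sum_jj^{-2}=8/\gamma$. By Proposition 2.3, the expected number of levels with $\kappa_t>b$ is $o(b^2)$. Markov's inequality gives (6.3).

As before, it follows from Theorem 1.1(a) that $\gamma\,\#D$ converges in law to a variable $\Lambda_-$. Its $k$-th moment is the integral over $(0,\infty)^k$ of the probability that all blocks of $\Pi(z_1,\dots,z_k)$ are negative.

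This requires that no block die. If $j$ blocks reach the wall, it then has probability
$$\prod_{a=1}^j\frac{a-1/2}a=\binom{2j}j4^{-j}=\mathbf E\,U^j,$$
where $U$ has the arcsine law on $[0,1]$. Hence $\mathbf E\Lambda_-^k/k!=\mathbf E\,\psi_k(U)$. Since $1-U$ has the same law as $U$, formula (6.1) gives
$$\mathbf Ee^{-\lambda\Lambda_-}=\frac1{I_0(2\sqrt\lambda)}\sum_{j\ge0}\binom{2j}j\frac{(\lambda/4)^j}{j!^2}=\frac{I_0(\sqrt\lambda)^2}{I_0(2\sqrt\lambda)}.$$
This is (1.5). ∎

## 7. Specializations

Take $k=2$ in Theorem 1.1. The upper block must survive until the lower one is created, and the two must then merge. So in both groups
$$\mathbf P(i_1\text{ and }i_2\text{ lie in the same cycle})\longrightarrow\tfrac12\,e^{-|z_1-z_2|}.\tag{7.1}$$
With $k=1$ and $W_n=B_n$,
$$\mathbf P(i_1\text{ lies in a negative cycle})\longrightarrow\tfrac12\,e^{-z_1}.\tag{7.2}$$
Thus negative cycles reach to a distance of order $b^2$ from the wall, although the negative letters themselves stay within $o(b^2)$ of it.

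Integrate these formulas in the critical window $\gamma n\to T$. For the cycle $C$ through a uniformly chosen site, and for the union $D$ of the negative cycles in $B_n$,
$$\frac{\mathbf E\,\#C}n\longrightarrow\frac{T-1+e^{-T}}{T^2},\qquad \frac{\mathbf E\,\#D}n\longrightarrow\frac{1-e^{-T}}{2T}.\tag{7.3}$$
As $T\to0$ no link occurs before the wall. The law in Theorem 1.2 then tends to the limiting cycle type of a uniform element of $W_n$. For $\mathfrak S_n$ this is the Poisson–Dirichlet law of [GlPe18].

The involution $w\mapsto-w$ of $B_n$ preserves $\sigma$ and replaces $\ell$ by $n^2-\ell$. On $B_n$, all the statements that do not involve signs therefore also hold when $q$ tends to $1$ from above, with $q$ replaced by $1/q$. The case $q>1$ on $\mathfrak S_n$ is not treated here.

Finally, we can measure how far pixed points are from fixed points under the weight $q^{\operatorname{inv}}$ on $\mathfrak S_n$. Identity (6.21) of [FoHa06] and the $q$-binomial theorem give, for $0\le Y\le1$,
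$$\mathbf E\,Y^{\operatorname{pix}}=\sum_{j=0}^n\frac{(Y-1)(Y-q)\cdots(Y-q^{j-1})}{[j]!}\longrightarrow e^{Y-1}.$$
So the number of pixed points keeps the Poisson limit it has for $q=1$. By Propositions 2.2 and 2.3, on the other hand, each site of the bulk is a fixed point with probability asymptotic to $(1-q)/4$. The mean number of fixed points is therefore unbounded throughout the ranges of Theorems 1.2 and 1.3.
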